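\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}

\begin{document}

\title[Torus Actions on Free Associative Algebras]
{Linearization of Hyperbolic Torus Actions of Corank One on Free Associative Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16S10. Secondary 16W20; 16W50; 14R20.}
\keywords{Free associative algebras, torus actions, linearization,
locally nilpotent derivations, free ideal rings}

\begin{abstract}
The noncommutative Bia{\l}ynicki-Birula conjecture states that every effective
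action of an $(n-1)$-dimensional torus on the free associative algebra of rank
$n$ is linearizable. Over an algebraically closed field of characteristic $0$
we prove it for all hyperbolic actions in every rank and for all actions in rank three.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be an algebraically closed field of characteristic $0$ and let
$F=K\la X\ra$ be the free associative algebra on $X=\{x_1,\ldots,x_n\}$, $n\geq 2$.
A regular action of an algebraic torus $T$ on $F$ is the same as a grading of $F$
by the character group $M$ of $T$. The action is effective if the weights which
occur generate $M$. It is linearizable if $F$ has a system of homogeneous free generators.

For the polynomial algebra $K[X]$, Bia{\l}ynicki-Birula \cite{B1,B2} proved that
the effective actions of tori of dimension $n$ and $n-1$ are linearizable.
The actions of ${\mathbb C}^{\ast}$ on ${\mathbb C}^3$ are also linearizable \cite{KKMR}.
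Asanuma \cite{As} found nonlinearizable torus actions over $\mathbb R$ and in
positive characteristic.

Much less is known for free algebras. In rank two the problem reduces to the
commutative one, by the theorem of Czerniakiewicz \cite{Cz} and Makar-Limanov \cite{ML}.
This reduction is not available in higher rank, and already $K\la x,y,z\ra$ has
wild automorphisms \cite{U}. Elishev, Kanel-Belov, Razavinia, Yu and Zhang
\cite{E1,E2} linearized the effective actions of $n$-dimensional tori on $F$ and the
actions with positive weights. They conjectured that the second theorem of
Bia{\l}ynicki-Birula also holds for $F$, i.e., that {\it every effective action of an
$(n-1)$-dimensional torus on $F$ is linearizable}. To our knowledge, this was open
for every $n\geq 3$.

The weights $w_1,\ldots,w_n$ of such an action at a fixed point satisfy, up to a
factor, a single relation
\[
a_1w_1+\cdots+a_nw_n=0.
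\]
If the $a_j$ take both signs, we say that the action has {\it type} $0$. This is the
case of positive weights. Otherwise we take all $a_j\geq 0$, and the {\it type} $m$ is the
number of positive $a_j$. The action is {\it hyperbolic} if $m=n$, i.e., if the origin is
an interior point of the convex hull of the weights. For $m>0$, homogeneous elements with
the correct linear parts need not generate $F$. In $K[X]$ one singles out the right
ones by unique factorization, using that the invariants have transcendence degree one.
In $F$ the invariants are in general not finitely generated, even for a linear action.

In the present paper we prove the conjecture for the types $0$, $1$, $n-1$ and $n$
(Theorem \ref{main}). In particular, it holds for all hyperbolic actions and for all
actions of two-dimensional tori on $K\la x,y,z\ra$. We do not settle the types
$2\leq m\leq n-2$, which occur only for $n\geq 4$. For these we obtain a necessary and
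sufficient condition for linearizability (Theorem \ref{criterion}).

The proof uses no generators of $\operatorname{Aut}F$. We translate a variable by a new
noncommuting variable $t$ and pass to a leading homogeneous component. This gives a
locally nilpotent double derivation, in the terminology of \cite{V}. A triangularization
theorem over free ideal rings allows us to bring it to a normal form in power series
coordinates. The free Grothendieck theorem of Augat \cite{Au} then shows that these
coordinates belong to $F$.

\section{Weights and locally nilpotent derivations}

We fix an effective action of an $(n-1)$-dimensional torus $T$ on $F$. The induced
action on $K^n$ has a fixed point \cite{B1}. After a translation, the ideal $\fm$
generated by $X$ is homogeneous. We lift a homogeneous basis of $\fm/\fm^2$ to a set
$Y=\{y_1,\ldots,y_n\}\subset\fm$ of homogeneous elements, of weights $w_1,\ldots,w_n$. Then
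\[
K\la Y\ra\subseteq F\subset K\la\!\la X\ra\!\ra=K\la\!\la Y\ra\!\ra,
\]
and an element of $F$ of weight $w$ is a series in words of weight $w$. Hence the $w_j$
generate $M$. The relations among them are the multiples of a vector
$a=(a_1,\ldots,a_n)\in{\mathbb Z}^n$, and the multidegrees of the words of a given weight
lie in one coset of ${\mathbb Z}a$. By {\it formal coordinates} we mean any $n$ series of
weights $w_1,\ldots,w_n$ with zero constant terms and linearly independent linear parts.

\begin{proposition}\label{small}
The actions of type $0$ and $1$ are linearizable.
\end{proposition}

\begin{proof}
In type $0$ there are finitely many words of each weight, so $F=K\la Y\ra$.

In type $1$ we may assume that $w_1=0$ and that $w_2,\ldots,w_n$ form a basis of $M$. Then
$F=F_0\oplus J$, where $F_0\subset K[[y_1]]$ is the component of weight $0$ and the ideal $J$ is
the sum of the other components. Being a commutative retract of $F$, the algebra $F_0$
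is a retract of $K[X]$. Its cotangent space at the origin is one-dimensional, so it has
transcendence degree one. Such retracts are polynomial algebras \cite{Co}, so $F_0=K[z]$
with $z\in\fm$.

As in \cite{DY}, we regard $K[z]$-bimodules as $K[z_1,z_2]$-modules. Let $\Omega$ be the
bimodule of differentials of $F$, which is free of rank $n$. The projection $F\to J/J^2$ is
a derivation, and it splits the natural map $J/J^2\to F_0\otimes_F\Omega\otimes_FF_0$. Hence the
homogeneous components of $J/J^2$ are finitely generated projective $K[z_1,z_2]$-modules.
Their ranks, computed at the origin, are $1$ for the weights $w_2,\ldots,w_n$ and $0$ otherwise.
The components of rank one are free. Homogeneous lifts of their generators, together
with $z$, generate $F$. They are formal coordinates, so they generate it freely.
\end{proof}

From now on all $a_j\geq 0$. Let $F_t=K\la X,t\ra$, where $t$ has weight $0$. Let $\delta$ be a
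derivation of $F_t$ with $\delta(t)=0$ and $\delta(F)\subseteq FtF$. We denote by $\delta'$ the derivation
obtained by renaming $t$ as $t'$, and extend both to $K\la X,t,t'\ra$ so that they kill
$t$ and $t'$. We call $\delta$ {\it admissible} if it is nonzero, homogeneous with respect to $M$,
locally nilpotent, and commutes with $\delta'$. It extends by continuity to power series.

Let $e_1,\ldots,e_n$ be the standard basis of ${\mathbb Z}^n$. The words of $\delta(y_j)$ have
multidegrees $e_j+\mu$ in $Y$, where $\mu$ runs over a coset of ${\mathbb Z}a$ independent of $j$.
Keeping only the least $\mu$ which occurs, we obtain a nonzero derivation $\delta_0$ of
$K\la Y,t\ra$. It is locally nilpotent, because $\delta_0^k(y_j)$ is a homogeneous component of
$\delta^k(y_j)$.

The next proof compares leading words, as is done for two elements in \cite[Lemma 3.3]{DY}.
We use the defect theorem \cite{L}: if $r$ words satisfy a nontrivial relation, then they
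belong to a monoid generated by fewer than $r$ words. In particular, words with linearly
independent multidegrees satisfy no relation.

\begin{lemma}\label{lowest}
There is an index $i$ such that $\delta_0(y_j)=0$ for $j\neq i$ and $\delta_0(y_i)$ does not
depend on $y_i$.
\end{lemma}

\begin{proof}
This is clear if some $\mu_i$ is negative. Assume that $\mu\geq 0$. We order the words by their
degree in $t$, then by length, and then lexicographically. Let $v_j$ be the leading word of
$\exp(\delta_0)(y_j)$ and let $k_j=\deg_tv_j$. The multidegree of $v_j$ in $Y$ is $e_j+k_j\mu$, and these
vectors have determinant $1+\sum k_j\mu_j>0$. Hence $v_1,\ldots,v_n,t$ satisfy no relation, and
the images of different words under $\exp(\delta_0)$ have different leading words.

Choose $j$ with $\delta_0(y_j)\neq 0$. Every word of $\delta_0(y_j)$ contains $t$ and $y_j$, so
$\deg_t\exp(\delta_0)(\delta_0y_j)\geq k_j+1$. But this element equals $\sum_k\delta_0^{k+1}(y_j)/k!$, which has
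degree $k_j$ in $t$.
\end{proof}

We call $i$ the {\it index} of $\delta$. To construct admissible derivations we use the familiar
homogenization of locally nilpotent derivations, see \cite{DHM}.

\begin{lemma}\label{existence}
If the action has type $n$ or $n-1$, then there is an admissible derivation whose index
$i$ satisfies $a_i>0$.
\end{lemma}

\begin{proof}
Let $\partial_l$ send $x_l$ to $t$ and kill the other variables. It is locally nilpotent, commutes
with $\partial_l'$, and has finitely many homogeneous components. For any ordering of the group $M$,
its highest component inherits the first two properties and so is admissible. This
settles type $n$.

Let $a_j$ be the only zero entry of $a$. The degree in $y_j$ defines a homomorphism
$\chi:M\to\mathbb Z$ which is nonnegative on the weights of $F_t$. Take $k\neq j$ and $l$ with
$\partial_l(y_k)\neq 0$. Then $\partial_l$ has a component on whose weight $\chi$ is nonnegative. We order $M$ by
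comparing the values of $\chi$ first. The highest component of $\partial_l$ then has $\mu_j\geq 0$,
so its index is not $j$.
\end{proof}

\begin{lemma}\label{constants}
Let $\delta$ be admissible and let $A=F\cap\ker\delta$.

{\rm (i)} If $f\in F$ and $\delta^{k+1}(f)=0$, then $\delta^k(f)\in AtA\cdots tA$.

{\rm (ii)} There is $g\in F$ with $0\neq\delta(g)\in AtA$.
\end{lemma}

\begin{proof}
The substitution $t\mapsto t+t'$ gives $(\delta+\delta')^{k+1}(f)=0$. Hence
$(\delta')^l\delta^{k+1-l}(f)=0$ for all $l$.

(i) Regard $\delta^k(f)$ as an element of $F^{\otimes(k+1)}$. In $\delta'\delta^k(f)=0$ we separate the terms by
the position of $t'$ among the letters $t$. This shows that $\delta'$ kills each tensor factor.

(ii) Choose $g\in F\setminus A$ with $\delta^{k+1}(g)=0$ and $k$ minimal. Write
$\delta(g)=\sum f_\alpha tg_\alpha$ with both families linearly independent. The terms of
$(\delta')^k\delta(g)=0$ in which all $t'$ stand on one side of $t$ give
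$\delta^k(f_\alpha)=\delta^k(g_\alpha)=0$. By minimality, $f_\alpha,g_\alpha\in A$.
\end{proof}

\section{Triangular bases of free modules}

In this section $E$ is a skew field with $K$ in its center, $\Lambda=E\otimes F$ and
$\Lambda_t=E\otimes F_t$. Unmarked tensor products are over $K$. The rings $\Lambda$ and $\Lambda_t$ are free
ideal rings \cite{C1}: on either side, submodules of free modules are free, and the rank
is well defined. Their units are the nonzero elements of $E$. The ring $\Lambda_t$ is free
over $\Lambda$ on both sides.

We fix a homomorphism from $M$ to an ordered abelian group and use it to grade $\Lambda$ and
$\Lambda_t$, with $E$ in degree $0$. We also fix an admissible $\delta$ and put $\delta(E)=0$. For a right
$\Lambda$-module $V$ we write
\[
V_t=V\otimes_\Lambda\Lambda_t=V\oplus(V\otimes tF_t).
\]
A {\it $\delta$-derivation} of a right $\Lambda_t$-module is an additive map $\nabla$ with
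$\nabla(vf)=\nabla(v)f+v\delta(f)$. The {\it closure} $\overline Z$ of a subset $Z$ of a module is the common
kernel of the linear forms which vanish on $Z$.

\begin{lemma}\label{closure}
Let $V$ be a free right $\Lambda$-module of finite rank and let $Z\subset V$ be finite.

{\rm (i)} $\overline Z$ is a direct summand of $V$, and $(\overline Z)_t$ is the closure of $Z$ in $V_t$.
If $V$ is graded and $Z$ consists of homogeneous elements, then $\overline Z$ is graded.

{\rm (ii)} In a $\Lambda_t$-module with a $\delta$-derivation $\nabla$, the closure of a $\nabla$-stable
submodule is $\nabla$-stable.

{\rm (iii)} If $V$ is graded, then it has a homogeneous basis.
\end{lemma}

\begin{proof}
(i) The forms vanishing on $Z$ make up the kernel of the evaluation map $V^\ast\to\Lambda^Z$.
The image is free, so the kernel is a direct summand of $V^\ast$, and its annihilator is a
direct summand of $V$. These constructions respect gradings and commute with the flat
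extension $\Lambda\subset\Lambda_t$.

(ii) If a form $\varphi$ vanishes on the submodule, then so does the form $\delta\varphi-\varphi\nabla$. Hence
$\varphi\nabla$ vanishes on the closure.

(iii) Let $b_k$ and $\varphi_k$ be dual bases. Let $p$ and $p'$ be the largest degrees of the homogeneous
components of the $b_k$ and of the $\varphi_k$, respectively, and let $q$ and $q'$ be the least ones.
Since $\varphi_l(b_k)$ is $0$ or $1$, we have $q+q'\leq 0\leq p+p'$. If both are equalities, then $p=q$ and
the basis is homogeneous. Otherwise, taking extreme components, we find a nonzero form
which kills a nonzero homogeneous vector. The closure of this vector is a proper nonzero
graded summand. We apply induction on the rank to it and to the quotient.
\end{proof}

\begin{proposition}\label{triangular}
Let $V$ be a graded free right $\Lambda$-module of finite rank. Let $\nabla$ be a homogeneous locally
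nilpotent $\delta$-derivation of $V_t$ with $\nabla(V)\subseteq V\otimes tF$. Then $V$ has a homogeneous basis
$b_1,\ldots,b_r$ such that
\[
\nabla(b_k)\in b_1\Lambda_t+\cdots+b_{k-1}\Lambda_t,\quad k=1,\ldots,r.
\]
\end{proposition}

\begin{proof}
Let $b$ be a homogeneous basis, written as a row. Then $\exp(\nabla)(b)=bc$ with
$c\in GL_r(\Lambda_t)$. We decompose $c=c_0+\cdots+c_d$ by the degree in $t$, where $c_d\neq 0$ and
$bc_k=\nabla^k(b)/k!$. If $d=0$, we are done. Let $d>0$.

The components of $\Lambda_t$ with respect to $t$ satisfy
$\Lambda_t^{(k+d)}=\Lambda_t^{(k)}\otimes_\Lambda\Lambda_t^{(d)}$, and $\Lambda_t^{(k)}$ is a free right $\Lambda$-module. So if the
rows of $c_d$ were left independent over $\Lambda$, they would be left independent over $\Lambda_t$.
Then $c^{-1}c$ would have positive degree in $t$, which is absurd. Hence some nonzero
$\varphi\in V^\ast$ kills all $\nabla^d(b_k)$.

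Choose $k$ with $\nabla^d(b_k)\neq 0$ and write $\nabla^d(b_k)=\sum v_\alpha tf_\alpha$, where the $v_\alpha\in V$ are
homogeneous and the $f_\alpha\in F_t$ are linearly independent over $K$. Then $\varphi(v_\alpha)=0$. From
$\nabla^{d+1}(b_k)=0$ we obtain
\[
\sum\nabla(v_\alpha)tf_\alpha=-\sum v_\alpha t\delta(f_\alpha).
\]
Cutting at the second occurrence of $t$, we see that $\nabla(v_\alpha)\in\sum_\beta v_\beta tF$.
By Lemma \ref{closure}, the closure $V'$ of the $v_\alpha$ is a proper nonzero graded summand of $V$,
and $V'_t$ is $\nabla$-stable. Induction applied to $V'$ and $V/V'$ completes the proof.
\end{proof}

\section{The normal form of an admissible derivation}

Let $\delta$ be admissible, with index $i$ such that $a_i>0$. We may assume that $i=n$, and put
\[
s=y_n,\quad H=K\la y_1,\ldots,y_{n-1}\ra,\quad P=\delta_0(s)\in HtH.
\]
The {\it order} of a word in $Y,t$ is its total degree in $s$ and $t$. We denote by $K\la Y\ra_k$ and
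$K\la Y,t\ra_k$ the spans of the words of order $k$. Since $a_n>0$, there are finitely many words of
given weight and order. So the component of any given order of an element of $F_t$ is a
polynomial. The derivation $\delta_0$ preserves the order, and $\delta-\delta_0$ raises it.

The weights $w_1,\ldots,w_{n-1}$ form a basis of $M\otimes_{\mathbb Z}\mathbb Q$. Let $\deg_1,\ldots,\deg_{n-1}$ be the
dual basis. We have $\deg_j(s)\leq 0$, so $\delta$ does not decrease $\deg_j$.

We fix an ordering of the free group $\Gamma$ on $Y$ which is invariant on both sides. Let $D$ be the
Malcev--Neumann skew field of series on $\Gamma$ with well ordered support \cite{C2}. The ring
$D\otimes D^{\op}$ is a domain, because it embeds in the series on the lexicographically ordered group
$\Gamma\times\Gamma^{\op}$. For $S\subseteq\{1,\ldots,n-1\}$ let $B_S=K\la y_l\mid l\in S\ra$. Let $D_S\subset D$ be the
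skew field of series on the subgroup generated by these $y_l$. A word is {\it $S$-reduced} if it does
not begin with any $y_l$, $l\in S$.

\begin{lemma}\label{injective}
For $k>0$ the map induced by $\delta_0$ is injective on
$D_S\otimes_{B_S}K\la Y\ra_k\otimes_{B_S}D_S$. Hence it is injective on the subspaces
$D_S\otimes_{B_S}K\la Y\ra_k$ and $K\la Y\ra_k$.
\end{lemma}

\begin{proof}
Cutting at the first $s$, we embed the given space in $U\otimes U'$, where $U=D_S\otimes_{B_S}H$ and
$U'=K\la Y\ra\otimes_{B_S}D_S$. Different $S$-reduced words lie in different cosets of the subgroup
generated by the $y_l$, $l\in S$. So multiplication embeds $U$, and similarly $U'$, in $D$.
Let $P=\sum ptp'$. The terms of $\delta_0$ in which $t$ precedes every $s$ are given by the map
$u\otimes u'\mapsto\sum up\otimes p'u'$. This is multiplication by a nonzero element of the domain $D\otimes D^{\op}$.
\end{proof}

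The next lemma is the main step. In it the $y_j$ still belong to $F$.

\begin{lemma}\label{left}
Let $q\geq 1$. Assume that $\delta(y_j)=Q_j+(\text{terms of order}>q)$ with $Q_j\in K\la Y,t\ra_q$ for all
$j<n$. Let $S$ be a proper subset of $\{1,\ldots,n-1\}$ such that
\begin{equation}\label{exact}
1\otimes Q_l\in\delta_0\bigl(D_S\otimes_{B_S}K\la Y\ra_q\bigr)
\end{equation}
for every $l\in S$. Then {\rm (\ref{exact})} also holds for some $l<n$ outside $S$.
\end{lemma}

\begin{proof}
We apply Section 2 with $E=D_S^{\op}$. Thus a right $\Lambda$-module is a left $D_S$-space with a
commuting right action of $F$. We use the grading by the $\deg_j$ with $j\notin S$.

{\it Step 1}. Let $\varepsilon:F\to B_S$ send to $0$ all $y_j$ with $j\notin S$, including $s$. Put $J=\ker\varepsilon$ and
\[
\fM=\ker\bigl(\Lambda\to D_S,\ d\otimes f\mapsto d\,\varepsilon(f)\bigr).
\]
This is a graded right ideal generated by the $1\otimes x_k-\varepsilon(x_k)\otimes 1$, so it is free of finite rank.
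The right ideal $\fM_t\oplus t\Lambda_t$ of $\Lambda_t$ contains every term which involves $t$. Hence it is $\delta$-stable.

Take $j<n$ outside $S$ and apply Lemma \ref{constants}(i) to the last nonzero $\delta^k(y_j)$. This element
has positive $\deg_j$. So $A$ contains a nonzero homogeneous $u$ with $\deg_j(u)>0$, and then $u\in J$. Let $V$
be the closure of $1\otimes u$ in $\fM$. By Lemma \ref{closure}, $V$ is a graded summand of $\fM$. Also, $V_t$ is the
closure of $1\otimes u$ in $\fM_t\oplus t\Lambda_t$, so it is $\delta$-stable. Let $b_1,\ldots,b_r$ be a basis of $V$ as in
Proposition \ref{triangular}.

{\it Step 2}. Let $L$ be the quotient of $K\la Y,t\ra$ by the words of order $>q$. The derivation $\delta$ acts
on $L$, and expansion in $Y$ gives a homomorphism $F_t\to L$ commuting with $\delta$. For $l\in S$ choose
$R_l\in D_S\otimes K\la Y\ra_q$ of degree $0$ which represents a solution of (\ref{exact}), and put
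\[
g_l=1\otimes y_l-y_l\otimes 1-R_l,\qquad W=(D_S\otimes L)\Big/\sum_{l\in S}D_S\,g_l\,L.
\]
These relations rewrite an initial letter $y_l$ in exactly one way, and $R_lv=0$ for every word $v$ of
positive order. Therefore the $S$-reduced words of order $\leq q$ form a $D_S$-basis of $W$. The part of
positive order of $W$ is $\bigoplus_{k=1}^qD_S\otimes_{B_S}K\la Y,t\ra_k$.

By (\ref{exact}), the element $\delta(g_l)=1\otimes Q_l-\delta_0(R_l)$ is a left $D_S$-combination of elements
$(1\otimes y_k-y_k\otimes 1)v=g_kv$ with $k\in S$ and $v$ of order $q$. Hence $\delta$ acts on $W$. The natural map
$\pi:\Lambda_t\to W$ is a graded homomorphism of right $\Lambda_t$-modules which commutes with $\delta$.

{\it Step 3}. By Lemma \ref{injective}, the component of order $0$ of $u$ is nonzero, so
$\pi(1\otimes u)\neq 0$. Let $b$ be the first of $b_1,\ldots,b_r$ with $\pi(b)\neq 0$. Then $\delta\pi(b)=0$. Using
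the $S$-reduced words, we write
\[
\pi(b)=\beta_0+\cdots+\beta_q,
\]
with $\beta_k$ of order $k$. By Lemma \ref{injective}, $\beta_0\neq 0$. The empty word does not occur in $\beta_0$,
because $b\in\fM$. So the degree of $b$ is a nonzero vector with nonnegative entries. In particular,
$b\in D_S\otimes J$.

We claim that $\beta_0=d\otimes y_j$ for some $j<n$ outside $S$ and some nonzero $d\in D_S$. The ideal $J$ is
generated by the $x_k-\varepsilon(x_k)$. So $J/J^2$ is a finitely generated graded bimodule over the algebra $B_S$,
which is positively graded by $\sum_{l<n}\deg_l$. The classes of the $y_j$ with $j\notin S$, including $s$, span
$J/(\fm J+J\fm)$. By the graded Nakayama lemma they generate $J/J^2$. Their degrees are different,
and the degree of $s$ has no positive entry. Hence
\[
b\equiv(1\otimes y_j)\gamma\pmod{\fM J}
\]
for some $j<n$ outside $S$ and some $\gamma\in E\otimes B_S$, where $\gamma=0$ unless $b$ and $y_j$ have the same degree.

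Since $b$ belongs to a basis of a summand of $\fM$, there is a form $\varphi:\fM\to\Lambda$ with $\varphi(b)=1$.
We apply $\varphi$ and then $1\otimes\varepsilon$ to the congruence. This shows that $\gamma$ is left invertible in
$E\otimes B_S$, so it is a nonzero element of $E$. The image of $\fM J$ in $D_S\otimes_{B_S}H$ has degree at least two
in the variables outside $S$, while $\beta_0$ has degree one. The claim follows.

{\it Step 4}. We may assume that $d=1$. Then $1\otimes Q_j+\delta(\beta_1+\cdots+\beta_q)=0$.
Lemma \ref{injective} gives successively $\beta_1=\cdots=\beta_{q-1}=0$. Hence $1\otimes Q_j=\delta_0(-\beta_q)$.
\end{proof}

\begin{proposition}\label{invariants}
There are formal coordinates in which $\delta(y_j)=0$ for $j<n$ and
$\delta(s)=P+(\text{terms of order}>1)$.
\end{proposition}

\begin{proof}
Assume that all $\delta(y_j)$, $j<n$, have order $\geq q$, which holds for $q=1$. We start with $S=\emptyset$ and
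apply Lemma \ref{left} repeatedly, adding the new index to $S$ each time. Condition (\ref{exact}) persists
when $S$ is enlarged. So for every $j<n$ it holds with $l=j$ and $S=\{1,\ldots,n-1\}\setminus\{j\}$.

Fix $j$ and this $S$. Then $K\la Y\ra_q=B_S\otimes C\otimes B_S$, where $C$ is spanned by the words of order $q$ which
begin and end with $y_j$ or $s$. We have found $R\in D_S\otimes C\otimes B_S$ with $\delta_0(R)=Q_j$. The same argument
with left and right exchanged gives $R'\in B_S\otimes C\otimes D_S$ with $\delta_0(R')=Q_j$. By Lemma \ref{injective},
$R=R'$ in $D_S\otimes C\otimes D_S$. Therefore
\[
R\in B_S\otimes C\otimes B_S=K\la Y\ra_q.
\]
By the injectivity of $\delta_0$, the polynomial $R$ has weight $w_j$.

We replace each $y_j$ by the corresponding $y_j-R\in F$. This changes neither the filtration by order
nor the expression $P$, and now all $\delta(y_j)$, $j<n$, have order $>q$. The successive corrections converge
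to the required formal coordinates.
\end{proof}

We identify $K\la Y\ra_k$ with $H^{\otimes(k+1)}$, the $k$ letters $s$ standing between the tensor factors. For
$1\leq l\leq k$ we define an operator $P_l$ by
\[
P_l(\cdots\otimes h_{l-1}\otimes h_l\otimes\cdots)=\sum\cdots\otimes h_{l-1}p\otimes p'h_l\otimes\cdots,
\]
where $P=\sum ptp'$. Thus $P_l$ describes the terms of $\delta_0$ in which $t$ replaces the $l$-th letter $s$.
These operators commute. We order words by length and then lexicographically, and tuples of
words lexicographically. Comparison of leading tuples shows that the $P_l$ are injective.

\begin{proposition}\label{normal}
There are formal coordinates in which $\delta(y_j)=0$ for $j<n$ and $\delta(s)=P$. In these coordinates
$F\subseteq K\la Y\ra$.
\end{proposition}

\begin{proof}
We use the coordinates of Proposition \ref{invariants}. By Lemma \ref{injective}, $A\subseteq H$. Let
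$\delta(s)=P+Q+\cdots$, where $Q$ has order $q+1\geq 2$ and the dots stand for terms of higher order. We shall
find $R\in K\la Y\ra_{q+1}$ with $Q=\delta_0(R)$. Such an $R$ has weight $w_n$. Replacing $s$ by $s-R$ and
iterating then gives the first statement.

Let $Q_l\in H^{\otimes(q+2)}$ describe the terms of $Q$ in which $t$ is the $l$-th of the letters $s,t$. The
terms of order $q+1$ in $\delta\delta'(s)=\delta'\delta(s)$ give
\begin{equation}\label{closed}
P_lQ_1=P_1Q_l,\quad l=2,\ldots,q+1.
\end{equation}

Take $g$ from Lemma \ref{constants}(ii) and decompose it by order as $g=\sum g_k$. Since $\delta(g)$ is a
nonzero element of $HtH$, we have $g_1=\sum\theta s\theta'\neq 0$. The terms of order $2,\ldots,q+1$ in $\delta(g)$ give
$g_2=\cdots=g_q=0$ and
\begin{equation}\label{torsion}
\sum\theta Q_1\theta'=-P_1g_{q+1}.
\end{equation}

Let $N$ be the $H$-bimodule $HtH/HPH$. The cokernel of $P_1$ is $N\otimes H^{\otimes q}$. Assume that the class of
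$Q_1$ in it is nonzero, and let $\nu\in N$ be the coefficient of its leading tuple of words. The leading
terms of (\ref{torsion}), and of (\ref{closed}) with $l=2$, show that $h\nu=0$ and $\nu h'=0$ for some nonzero
$h,h'\in H$. Lifting $\nu$ to $v\in H\otimes H$, we obtain
\[
hv=P_1r,\qquad vh'=P_1r',\qquad r,r'\in H\otimes H.
\]
Hence $rh'=hr'$. Right multiplication by $h'$ is injective on $(H/hH)\otimes H$, so $r=hr''$ for some $r''$.
Then $v=P_1r''$ and $\nu=0$, a contradiction. Thus $Q_1=P_1R$ for some $R$. Now (\ref{closed}) gives
$Q_l=P_lR$ for all $l$, i.e., $Q=\delta_0(R)$.

In the final coordinates $\delta=\delta_0$. Let $f=\sum f_k\in F$ be decomposed by order, and let $\delta^l(f)=0$. For
$k\geq l$, the terms of $\delta^l(f_k)$ in which all $t$ precede all $s$ are given by $l!\,P_1\cdots P_lf_k$.
Hence $f_k=0$ for $k\geq l$, and $f$ is a polynomial in $Y$.
\end{proof}

\section{Linearization of the actions}

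It remains to show that the formal coordinates belong to $F$. We use the free Grothendieck
theorem \cite{Au}: {\it if an $n$-tuple of polynomials in ${\mathbb C}\la y_1,\ldots,y_n\ra$ defines an injective
self-map of $M_r({\mathbb C})^n$ for every $r$, then it has an inverse given by noncommutative
polynomials.} We also need a fact about generic matrices, compare \cite{KVV}.

\begin{lemma}\label{generic}
For all large $r$ and general $\eta',\eta''\in M_r(K)^{n-1}$, the linear map
$Z\mapsto\sum p(\eta')Zp'(\eta'')$ of $M_r(K)$ is invertible.
\end{lemma}

\begin{proof}
Let $G=K[\xi_{jl}][\rho]$, where $j<n$ and $l\in{\mathbb Z}/r$, be the skew polynomial ring with
$\rho\xi_{jl}=\xi_{j,l+1}\rho$. The substitution $y_j\mapsto\xi_{j0}\rho$ sends the words of length $\leq r$ to different
monomials. So for large $r$ the image of $\sum p\otimes p'$ in $G\otimes G^{\op}$ is nonzero. This ring is a domain,
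and it is finite over the central subring $G_0\otimes G_0$, where $G_0=K[\xi_{jl}]^\rho[\rho^r]$. Hence the image divides a
nonzero element of $G_0\otimes G_0$.

We represent $G$ by $r\times r$ matrices over $K[\xi_{jl},z]$, taking the $\xi_{jl}$ to diagonal matrices and $\rho$ to $z$
times a cyclic permutation matrix. Nonzero elements of $G_0$ become nonzero scalars. The tensor
product of this representation and its transpose, in independent variables, shows that the
determinant of the map in the lemma is not identically zero.
\end{proof}

\begin{theorem}\label{criterion}
An effective action of positive type of an $(n-1)$-dimensional torus on $F$ is linearizable if
and only if there is an admissible derivation whose index $i$ satisfies $a_i>0$.
\end{theorem}

\begin{proof}
If $Y$ is a homogeneous free generating set, we take the derivation which sends $y_i$ to $t$ and
kills the other variables.

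Conversely, we use the coordinates of Proposition \ref{normal}. Then $x_k=\phi_k(Y)$ with
$\phi_k\in K\la Y\ra$, and we have to show that $\phi=(\phi_1,\ldots,\phi_n)$ has a polynomial inverse. Let
$\Delta_r(\eta,\sigma)$ be the Jacobian determinant of the self-map of $M_r(K)^n$ defined by $\phi$. Here $\eta$ is the
value of $(y_1,\ldots,y_{n-1})$ and $\sigma$ is the value of $s$. The linear part of $\phi$ is invertible, so
$\Delta_r(0,0)\neq 0$.

The map $\phi$ intertwines the diagonal action of $T$ with an action by polynomial automorphisms, and
these have constant Jacobians. Hence $\Delta_r$ is a semi-invariant of $T$. It is nonzero at the origin,
so it is an invariant. Since $w_1,\ldots,w_{n-1}$ are linearly independent, we obtain
\begin{equation}\label{hyperplane}
\Delta_r(\eta,0)=\Delta_r(0,0)\neq 0.
\end{equation}

For $Z\in M_r(K)$, the map $\phi$ also intertwines $(\eta,\sigma)\mapsto(\eta,\sigma+P(\eta,Z))$ with the polynomial
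automorphism given by $\exp(\delta)$ at $t=Z$. The Jacobian of the latter is a polynomial in $Z$ without
zeros, so it equals $1$. Therefore
\begin{equation}\label{flow}
\Delta_r(\eta,\sigma+P(\eta,Z))=\Delta_r(\eta,\sigma).
\end{equation}

Let $r$ be large. We apply (\ref{flow}) in size $2r$, with $\eta=\eta'\oplus\eta''$ and with $Z$ having zero diagonal
blocks. By Lemma \ref{generic}, $\Delta_{2r}(\eta'\oplus\eta'',\sigma)$ does not depend on the off-diagonal blocks of $\sigma$
for general $\eta',\eta''$. Hence this holds for all $\eta',\eta''$. We take $\eta'=\eta''=\eta$ and use invariance under
conjugation together with (\ref{hyperplane}):
\[
\Delta_{2r}\left(\eta\oplus\eta,\begin{pmatrix}\sigma&0\\0&-\sigma\end{pmatrix}\right)
=\Delta_{2r}\left(\eta\oplus\eta,\begin{pmatrix}0&\sigma\\ \sigma&0\end{pmatrix}\right)
=\Delta_{2r}(0,0)\neq 0.
\]
The derivative of $\phi$ at a direct sum of two points has the derivative at each of them as a direct
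summand. So the derivative is invertible at every point of large size, and then at every point of
every size. Thus all $\Delta_r$ are nonzero constants.

We embed the field generated by the coefficients of $\phi$ in $\mathbb C$. Injectivity now follows by the
argument of Pascoe \cite{P}. If $\phi(\alpha)=\phi(\beta)$ for two tuples of complex matrices, then the derivative
at $\alpha\oplus\beta$ kills $\left(\begin{smallmatrix}0&\alpha-\beta\\0&0\end{smallmatrix}\right)$, so $\alpha=\beta$. By the free Grothendieck
theorem, the formal inverse of $\phi$ is polynomial. Hence $F=K\la Y\ra$, and the $y_j$ are homogeneous.
\end{proof}

Proposition \ref{small}, Lemma \ref{existence} and Theorem \ref{criterion} give our main result.

\begin{theorem}\label{main}
Let $K$ be algebraically closed of characteristic $0$. Every effective action of type $0$, $1$, $n-1$
or $n$ of an $(n-1)$-dimensional torus on $K\la x_1,\ldots,x_n\ra$ is linearizable. In particular, every
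hyperbolic action is linearizable.
\end{theorem}

For $n=3$ there are no other types.

\begin{corollary}
Every effective action of a two-dimensional torus on $K\la x,y,z\ra$ is linearizable.
\end{corollary}

\begin{corollary}
For a hyperbolic action, the homogeneous free generators of $F$ are unique up to order and scalar
factors. The centralizer of $T$ in $\operatorname{Aut}F$ is a torus of dimension $n$.
\end{corollary}

\begin{proof}
Let $y_j$ and $f_j$ be two systems of homogeneous free generators. The fixed point is unique, so we
may number both systems so that $y_j$ and $f_j$ have weight $w_j$. A longest word of $f_j$ has multidegree
$e_j+k_ja$ in $Y$, with $k_j\geq 0$. These vectors are linearly independent, so the leading words of the
$f_j$ satisfy no relation. Hence the leading word of every element of $F$ is a product of them.
Applying this to the $y_j$, we obtain $k_j=0$ and $f_j\in K^\ast y_j$.
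\end{proof}

\begin{remark}
The restriction on the type enters the proof only through Lemma \ref{existence}. If $a$ has at least two
zero entries, we cannot exclude that every extreme component of every $\partial_l$ has an index $i$ with
$a_i=0$. For this reason the conjecture remains open for the types $2\leq m\leq n-2$.
\end{remark}

\end{document}
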